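\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hf}{\tfrac12}
\newcommand{\ve}{\varepsilon}
\newcommand{\qP}[1]{$q$-$\mathrm{P_{#1}}$}
\allowdisplaybreaks

\title{Tau Functions of $q$-Painlev\'e V and III Equations\\
from the Desnanot--Jacobi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Matsuhira and Nagoya that Fourier
series of $q$-Nekrasov functions solve the $q$-Painlev\'e V, $\mathrm{III_1}$,
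$\mathrm{III_2}$ and $\mathrm{III_3}$ equations, and satisfy three-term bilinear
equations in the last three cases. A finite truncation of such a series is a
determinant, and the bilinear equations come from the Desnanot--Jacobi identity
for it. No Lax pair, braiding relation, blow-up formula or confluence limit is
used. The same identity proves the bilinear equations conjectured by Jimbo,
Nagoya and Sakai for $q$-Painlev\'e VI and by Matsuhira and Nagoya for
$q$-Painlev\'e V. We also show that all these tau functions converge for small $t$.
\end{abstract}

\section{Introduction}

The $q$-Painlev\'e equations form the multiplicative family in Sakai's
classification of discrete Painlev\'e equations \cite{S}. Their solutions are
ratios of tau functions, and several of these tau functions have explicit
expansions over pairs of partitions. The first formulas of this kind were found
for the differential equations by Gamayun, Iorgov and Lisovyy \cite{GIL,GIL1}.
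The $q$-analogues began with \cite{BS} for \qP{III_3} and \cite{JNS} for \qP{VI}.

Matsuhira and Nagoya \cite{MN} obtained such solutions of \qP{V}, \qP{III_1},
\qP{III_2} and \qP{III_3} by successive limits from \cite{JNS}. Their proof thus
rests on the braiding relation for $q$-conformal blocks and on a Lax pair built
from five-point blocks, whose convergence is assumed in \cite{JNS}. The bilinear
equations for \qP{VI} and \qP{V} are stated in these two papers as conjectures.
In this paper we prove the bilinear equations first, for all cases at once, and
read off the nonlinear equations from them. The argument has two steps.
\begin{enumerate}
\item A Nekrasov sum with an \emph{arbitrary} weight, restricted to a finite
window, is a sum of products of two Vandermonde determinants, and hence a single
determinant.
\item The shifts of masses and of $t$ that occur in the bilinear equations
multiply the weight by linear functions. The resulting determinants are the
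corner minors of one matrix, so the Desnanot--Jacobi identity relates them.
\end{enumerate}

We consider the following systems for $y=y(t)$, $z=z(t)$, where
$\ol f(t)=f(qt)$ and $\ul f(t)=f(t/q)$.

\noindent(i) \qP{VI}:
\begin{equation}\label{PVI}
\frac{y\ol y}{a_3a_4}=\frac{(\ol z-b_1t)(\ol z-b_2t)}{(\ol z-b_3)(\ol z-b_4)},\qquad
\frac{z\ol z}{b_3b_4}=\frac{(y-a_1t)(y-a_2t)}{(y-a_3)(y-a_4)}.
\end{equation}
(ii) \qP{V}:
\begin{equation}\label{PV}
\frac{y\ol y}{a_3a_4}=-\frac{(\ol z-b_1t)(\ol z-b_2t)}{\ol z-b_3},\qquad
\frac{z\ol z}{b_3}=-\frac{(y-a_1t)(y-a_2t)}{a_4(y-a_3)}.
\end{equation}
(iii) \qP{III_1}: the system \eqref{PV} with $a_1=b_1=0$.

\noindent(iv) \qP{III_2}: the system \eqref{PV} with $a_1=b_1=b_2=0$.

\noindent(v-1) \qP{III_3} with surface $A_7^{(1)\prime}$:
\begin{equation}\label{P3a}
y\ol y=a_3\ol z^{\,2},\qquad z\ol z=-\frac{y(y-a_2t)}{y-a_3}.
\end{equation}
(v-2) \qP{III_3} with surface $A_7^{(1)}$:
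\begin{equation}\label{P3b}
y\ol y=-\frac{a_3\ol z^{\,2}}{\ol z-b_3},\qquad z\ol z=\frac{y(y-a_2t)}{a_2}.
\end{equation}

Theorems \ref{tV}, \ref{tIII1}, \ref{tIII2}, \ref{tIII3a} and \ref{tIII3b} below
cover Theorems 3.2, 4.3, 5.2, 6.2 and 6.6 of \cite{MN}, in this order. The two
integration constants are $s$ and $\sigma$. Some formulas for $y$ and $z$ in
\cite{MN}, and one sign in the $A_7^{(1)}$ series, are misprinted. We prove the
corrected statements, and list the changes in Remarks \ref{rem1} and \ref{rem2}.

For \qP{III_3} other proofs are known. Bershtein and Shchechkin \cite{BS1} use
the Nakajima--Yoshioka blow-up equations, also for the $A_7^{(1)}$ series proposed
in \cite{BGM}, and Gavrylenko \cite{G} uses a Riemann--Hilbert problem. For
\qP{VI}, Stoyan \cite{St} derives bilinear equations from conjectural blow-up
relations, and Kim and Wang \cite{KW} propose a bootstrap for them. Desiraju and
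Roffelsen \cite{DR} construct a Fredholm determinant tau function, but leave open
its exact relation to the series of \cite{JNS}.

The ingredients of our proof have earlier sources. The description of Nekrasov
sums by fermion configurations is due to Nekrasov and Okounkov \cite{NO}.
Bounding the number of rows to obtain a Vandermonde factor is the method of Eynard
\cite{E} and of Klemm and Su{\l}kowski \cite{KS}. The closest work is that of
Mironov, Morozov and Zakirova \cite{MMZ}, following \cite{MM}. When the parameters
satisfy two integrality conditions, they write the \qP{VI} tau function as a
Hankel determinant and derive four of eight bilinear equations from Hirota
identities. They regard the other four as depending on the weight. Bilinear
equations for determinant solutions of \qP{VI} go back to Sakai \cite{S0}. What
we add is that a plain cut-off, with no condition on the parameters, is enough,
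and that one weight-independent identity gives every bilinear equation in
\cite{JNS,MN}.

Section \ref{s2} proves this identity. Section \ref{s3} turns it into a
$q$-Painlev\'e system in homogeneous form, which includes \qP{VI}. Sections
\ref{s4}--\ref{s7} substitute particular values into that system. Section
\ref{s8} proves convergence.

\medskip
\noindent\textit{Notations.} Let $0<|q|<1$. Complex powers of $q$, $1-q$, $q-1$
and $t$ refer to fixed logarithms, and $t\mapsto q^ct$ adds $c\log q$ to $\log t$.
We take $s\in\mathbb C^\times$ and assume $q^{2\sigma}\notin q^{\Z}$, without which
the series below are not defined. Put $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$,
$(a;q,q)_\infty=\prod_{j,k\ge0}(1-aq^{j+k})$ and
\[
G_q(u)=\frac{(q^u;q,q)_\infty}{(q;q,q)_\infty}(q;q)_\infty^{u-1}(1-q)^{-(u-1)(u-2)/2}.
\]
For a function $F$ we write
\[
\partial F(u)=\frac{F(u+\hf)}{F(u-\hf)},\qquad\text{so that}\qquad
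\partial^2F(u)=\frac{F(u+1)F(u-1)}{F(u)^2}.
\]
The definition of $G_q$ gives
\begin{equation}\label{Gq}
\partial^2G_q(1+u)=\frac{1-q^u}{1-q},\qquad
G_q(1+u)G_q(1-u)=\frac{(q^{1+u};q,q)_\infty(q^{1-u};q,q)_\infty}
{(1-q)^{u^2}(q;q,q)_\infty^2}.
\end{equation}
A partition $\lambda$ is identified with $\{(i,j)\mid i\ge1,\ 1\le j\le\lambda_i\}$.
Its size is $|\lambda|$ and its conjugate is $\lambda'$. For any box
$\square=(i,j)$ let $a_\lambda(\square)=\lambda_i-j$ and
$\ell_\lambda(\square)=\lambda'_j-i$. The Nekrasov factor is
\[
N_{\lambda,\mu}(w)=\prod_{\square\in\lambda}\bigl(1-q^{-\ell_\lambda(\square)-a_\mu(\square)-1}w\bigr)
\prod_{\square\in\mu}\bigl(1-q^{\ell_\mu(\square)+a_\lambda(\square)+1}w\bigr).
\]
Reversing the order of the boxes in each column shows that
$N_{\lambda,\varnothing}(w)=\prod_{(i,j)\in\lambda}(1-q^{j-i}w)$ and
$N_{\varnothing,\lambda}(w)=\prod_{(i,j)\in\lambda}(1-q^{i-j}w)$. We also put
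$f_\lambda(w)=\prod_{(i,j)\in\lambda}(-q^{i-j}w^{-1})$.

\section{From Nekrasov functions to determinants}\label{s2}

In this section the weight is arbitrary. All functions of $u$ are assumed finite
and nonzero on $\pm\sigma+\hf\Z$, and $F(u)$ is $t^{u^2/2}$ times a function
independent of $t$. For $k\in\Z$ define
\begin{equation}\label{defT}
\cT_k[F]=\sum_{n\in\Z}\sum_{\lambda_+,\lambda_-}s^n\,
\frac{\prod\limits_{\ve=\pm}F(\sigma_\ve)\prod\limits_{(i,j)\in\lambda_\ve}\partial^2F(\sigma_\ve+j-i)}
{\prod\limits_{\ve,\ve'=\pm}(q^{1+\sigma_\ve-\sigma_{\ve'}};q,q)_\infty\,
N_{\lambda_\ve,\lambda_{\ve'}}(q^{\sigma_\ve-\sigma_{\ve'}})},
\end{equation}
where $\sigma_+=\sigma+n+k$ and $\sigma_-=-\sigma-n$. Each term is a constant
times $s^nt^{(\sigma_+^2+\sigma_-^2)/2+|\lambda_+|+|\lambda_-|}$. In a product of
two such series only finitely many terms contribute to a given monomial, so
bilinear identities make sense formally. The following rules are immediate.
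\begin{itemize}
\item[(R1)] $\cT_k[F]$ is $\cT_0[F(\,\cdot+k/2)]$ with $\sigma$ replaced by $\sigma+k/2$.
\item[(R2)] Replacing $\sigma$ by $\sigma+1$ multiplies $\cT_0[F]$ by $s^{-1}$.
\item[(R3)] Replacing $F(u)$ by $e^{c+c'u}F(u)$ multiplies $\cT_0[F]$ by $e^{2c}$.
\end{itemize}

Let $\xi$ be an indeterminate and let $*$ be the involution $\xi^v\mapsto\xi^{-v}$.
For a partition $\lambda$ with at most $r$ rows, set
\[
L_\varnothing=\frac{\xi^{1/2}}{\xi-1},\qquad
L_\lambda=\sum_{i=1}^r\xi^{\lambda_i-i+1/2}+\xi^{-r}L_\varnothing .
\]
This does not depend on $r$. The next lemma is a form of the standard character
formula for Nekrasov factors (see \cite{NY}).

\begin{Lemma}\label{char}
For all partitions $\lambda$ and $\mu$,
\[
\sum_{\square\in\lambda}\xi^{-\ell_\lambda(\square)-a_\mu(\square)-1}
+\sum_{\square\in\mu}\xi^{\ell_\mu(\square)+a_\lambda(\square)+1}
=L_\varnothing L_\varnothing^*-L_\lambda L_\mu^* .
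\]
\end{Lemma}

\begin{proof}
Let both partitions have at most $r$ rows, and put $l_i=\xi^{\lambda_i-i+1/2}$ and
$m_i=\xi^{-\mu_i+i-1/2}$. For $i\le k\le r$, the boxes $(i,j)$ with
$\lambda_{k+1}<j\le\lambda_k$ have $\ell_\lambda=k-i$. They contribute
$m_i(l_k-\xi l_{k+1})/(\xi-1)$ to the first sum, which therefore equals
\[
\sum_{i=1}^r m_i\Bigl(\frac{l_i}{\xi-1}-\sum_{i<k\le r}l_k-\xi^{-r}L_\varnothing\Bigr).
\]
The second sum is obtained by exchanging $\lambda$ with $\mu$ and applying $*$.
Add the two and use $(\xi-1)^{-1}+(\xi^{-1}-1)^{-1}=-1$.
\end{proof}

We expand expressions such as $\xi^{2\sigma}L_\lambda L_\mu^*$ in ascending powers
of $\xi$, treating $\xi^\sigma$ as a symbol, and put
\[
\Bigl\langle\sum_v n_v\xi^v\Bigr\rangle=\prod_{v\ne0}(1-q^v)^{n_v}.
\]
The exponents $v$ will lie in $\Z$ or $\pm2\sigma+\Z$, and the integers $n_v$ grow
polynomially. So the product converges, is nonzero, and takes sums to products.

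For $M\ge1$ consider the window
$\Omega_M=\{\pm\sigma+j+\hf\mid j\in\Z,\ -M\le j<M\}$. Given a term of
\eqref{defT}, put $r_+=M+n+k$ and $r_-=M-n$. We say that the term \emph{fits} if,
for both signs, $0\le r_\ve\le2M$ and $\lambda_\ve$ has at most $r_\ve$ rows and
$2M-r_\ve$ columns. Every term fits once $M$ is large. The terms that fit
correspond bijectively to the subsets of $\Omega_M$ with $2M+k$ elements, by
\[
I=\{\sigma_\ve+\lambda_{\ve,i}-i+\hf\mid\ve=\pm,\ 1\le i\le r_\ve\}.
\]
Let $\cT_k^M[F]$ be the sum of these terms. For a function $w$ on $\Omega_M$ let
\[
D_r[w]=\sum_{I\subset\Omega_M,\ |I|=r}\ \prod_{\substack{x,x'\in I\\x\ne x'}}(1-q^{x-x'})\prod_{x\in I}w(x).
\]

\begin{Proposition}\label{gas}
There are a constant $c_M$ and a function $v_M$, both independent of $F$ and $k$,
such that
\[
\cT_k^M[F]=c_M\,F(\sigma-M)F(-\sigma-M)\,D_{2M+k}[v_M\,\partial F].
\]
\end{Proposition}

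\begin{proof}
We compare term by term. In the numerator of \eqref{defT}, the product over the
$i$th row of $\lambda_\ve$ telescopes to
$\partial F(\sigma_\ve+\lambda_{\ve,i}-i+\hf)/\partial F(\sigma_\ve-i+\hf)$. Also
$\prod_{i\le r_\ve}\partial F(\sigma_\ve-i+\hf)=F(\sigma_\ve)/F(\ve\sigma-M)$.
The numerator is therefore
\begin{equation}\label{num}
F(\sigma-M)F(-\sigma-M)\prod_{x\in I}\partial F(x).
\end{equation}
Since $L_\varnothing L_\varnothing^*=-\xi/(1-\xi)^2$, we have
$(q^{1+u};q,q)_\infty=\langle-\xi^uL_\varnothing L_\varnothing^*\rangle$. By Lemma
\ref{char}, each of the four factors of the denominator has the form
\[
(q^{1+u};q,q)_\infty N_{\lambda,\mu}(q^u)=\langle-\xi^uL_\lambda L_\mu^*\rangle .
\]
No factor of $N_{\lambda,\mu}$ is lost here: if $u=0$, then $\lambda=\mu$ and the
exponents are hook lengths up to sign. The reciprocal of the denominator is thus
$\langle\cL\cL^*\rangle$, where
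\begin{equation}\label{LK}
\cL=\sum_{\ve=\pm}\xi^{\sigma_\ve}L_{\lambda_\ve}=K_M+\sum_{x\in I}\xi^x,\qquad
K_M=(\xi^{\sigma}+\xi^{-\sigma})\xi^{-M}L_\varnothing .
\end{equation}
Multiplying out gives
\[
\langle\cL\cL^*\rangle=\langle K_MK_M^*\rangle\prod_{x\ne x'}(1-q^{x-x'})
\prod_{x\in I}\langle\xi^xK_M^*+\xi^{-x}K_M\rangle .
\]
Finally $s^n=s^Ms^{-r_-}$. So we may take $c_M=s^M\langle K_MK_M^*\rangle$ and
$v_M(x)=\langle\xi^xK_M^*+\xi^{-x}K_M\rangle$, with an extra factor $s^{-1}$ in
$v_M(x)$ when $x\in-\sigma+\hf+\Z$.
\end{proof}

The Desnanot--Jacobi identity for a square matrix $H$ of size at least two reads
\[
\det H\cdot\det H_\circ=\det H_{11}\det H_{22}-\det H_{12}\det H_{21}.
\]
Here $H_{11}$, $H_{12}$, $H_{21}$, $H_{22}$ are the upper left, upper right, lower
left and lower right submatrices of size one less, and $H_\circ$ is $H$ without
its first and last rows and columns.

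\begin{Theorem}\label{main}
Let $X=q^u$ or $X=q^{-u}$. Let $\varphi_1,\varphi_2,\psi_1,\psi_2$ be functions
independent of $t$ such that
\[
\partial\varphi_\nu=A_\nu=A_{\nu0}+A_{\nu1}X,\qquad
\partial\psi_\nu=B_\nu=B_{\nu0}+B_{\nu1}X^{-1},\qquad\nu=1,2,
\]
and put $\kappa=(A_{10}A_{21}-A_{11}A_{20})(B_{10}B_{21}-B_{11}B_{20})$. Then, for
every $F$,
\begin{equation}\label{univ}
\det\begin{pmatrix}\cT_0[F\varphi_1\psi_1]&\cT_0[F\varphi_1\psi_2]\\
\cT_0[F\varphi_2\psi_1]&\cT_0[F\varphi_2\psi_2]\end{pmatrix}
=\kappa\,\cT_1[F]\,\cT_{-1}[F\varphi_1\varphi_2\psi_1\psi_2].
\end{equation}
\end{Theorem}

\begin{proof}
Consider the matrix
\[
H_r[w]=\Bigl(\sum_{x\in\Omega_M}\bigl(A_1^{r-i}A_2^{i-1}B_1^{r-j}B_2^{j-1}w\bigr)(x)\Bigr)_{i,j=1}^r .
\]
Expand its determinant by the Cauchy--Binet formula. Each subset $I$ contributes
$\prod_{x\in I}w(x)$ times two Vandermonde determinants. In their product, a pair
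$\{x,x'\}\subset I$ contributes
$\kappa(X'-X)(X'^{-1}-X^{-1})=\kappa(1-q^{x-x'})(1-q^{x'-x})$. Hence
$\det H_r[w]=\kappa^{r(r-1)/2}D_r[w]$.

For $H=H_{r+1}[w]$ we have $H_{\mu\nu}=H_r[A_\mu B_\nu w]$ and
$H_\circ=H_{r-1}[A_1A_2B_1B_2w]$. Apply the Desnanot--Jacobi identity and cancel
$\kappa^{r(r-1)}$ to get
\[
D_r[A_1B_1w]D_r[A_2B_2w]-D_r[A_1B_2w]D_r[A_2B_1w]=\kappa\,D_{r+1}[w]D_{r-1}[A_1A_2B_1B_2w].
\]
Both sides are polynomial in the coefficients of $A_\nu$ and $B_\nu$, so this
also holds when $\kappa=0$.

Now take $r=2M$ and $w=v_M\partial F$. The prefactors in Proposition \ref{gas}
are the same for all three products. So \eqref{univ} holds with $\cT^M_k$ in
place of $\cT_k$. The coefficient of each monomial in $s$ and $t$ is independent
of $M$ for large $M$, and the theorem follows.
\end{proof}

\section{From determinants to \qP{VI}}\label{s3}

We now specify the weight. It is built from four functions $g_1,\dots,g_4$
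satisfying $\partial^2g_k(u)=(\alpha_k-\beta_kq^u)/(1-q)$, each of one of three
types:
\[
\begin{array}{c|c|c}
\text{type}&g_k(u)&(\alpha_k,\beta_k)\\ \hline
\text{mass }m_k&G_q(1+m_k+u)&(1,q^{m_k})\\
\mathrm D&(q-1)^{-u^2/2}q^{(u^3-u/4)/6}&(0,1)\\
\mathrm D'&(q-1)^{-u^2/2}&(-1,0)
\end{array}
\]
With $\tilde t=(1-q)^4t$ and $d\in\{0,\pm\hf\}^4$, put
\[
F_d(u)=\tilde t^{\,u^2/2}g_1(d_1-u)g_2(d_2-u)g_3(d_3+u)g_4(d_4+u),\qquad
T(d\,|\,\sigma,t)=(q;q,q)_\infty^4\,\cT_0[F_d].
\]
By \eqref{Gq},
\begin{equation}\label{CZ}
T(0\,|\,\sigma,t)=\sum_{n\in\Z}s^nt^{(\sigma+n)^2}C[\sigma+n]\,Z[\sigma+n,t],
\end{equation}
where
\begin{gather*}
C[\sigma]=\frac{\prod_{k=1}^4g_k(\sigma)g_k(-\sigma)}{G_q(1+2\sigma)G_q(1-2\sigma)},\qquad
Z[\sigma,t]=\sum_{\lambda_+,\lambda_-}t^{|\lambda_+|+|\lambda_-|}
\frac{\prod_{\ve}\prod_{(i,j)\in\lambda_\ve}P(q^{\ve\sigma+j-i})}
{\prod_{\ve,\ve'}N_{\lambda_\ve,\lambda_{\ve'}}(q^{(\ve-\ve')\sigma})},\\
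P(X)=(\alpha_1-\beta_1X^{-1})(\alpha_2-\beta_2X^{-1})(\alpha_3-\beta_3X)(\alpha_4-\beta_4X).
\end{gather*}
To compare with \cite{JNS,MN}, note what each type contributes. A mass $m_k$ puts
$G_q(1+m_k+\sigma)G_q(1+m_k-\sigma)$ into $C$. Into $Z$ it puts
$N_{\varnothing,\lambda_\ve}(q^{m_k-\ve\sigma})$ if $k=1,2$, and
$N_{\lambda_\ve,\varnothing}(q^{m_k+\ve\sigma})$ if $k=3,4$. Types $\mathrm D$ and
$\mathrm D'$ put $(q-1)^{-\sigma^2}$ into $C$. Type $\mathrm D$ puts
$f_{\lambda_\ve}(q^{\ve\sigma})$ into $Z$ if $k=1,2$, and its inverse if $k=3,4$.

By (R3), a shift $d_k=\pm\hf$ acts on \eqref{CZ} as follows.
\begin{itemize}
\item[(S)] For a mass, it replaces $m_k$ by $m_k+d_k$. For type $\mathrm D$, it
replaces $t$ by $q^{d_k}t$ and multiplies the series by $(q-1)^{-1/4}$. For type
$\mathrm D'$, it only multiplies the series by $(q-1)^{-1/4}$.
\end{itemize}
We call the masses \emph{generic} if no $g_k$ vanishes on $\pm\sigma+\hf\Z$. The
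terms of \eqref{CZ} are entire in the masses, so \eqref{CZ} and (S) define $T$ for
all masses. Define eight tau functions by
\begin{alignat*}{2}
T_1&=T(\hf,-\hf,0,0\,|\,\sigma,t),&\qquad T_2&=T(-\hf,\hf,0,0\,|\,\sigma,t),\\
T_3&=T(0,0,\hf,-\hf\,|\,\sigma+\hf,t),&T_4&=T(0,0,-\hf,\hf\,|\,\sigma-\hf,t),\\
T_5&=T(\hf,\hf,0,0\,|\,\sigma,t),&T_6&=T(-\hf,-\hf,0,0\,|\,\sigma,t),\\
T_7&=T(0,0,\hf,\hf\,|\,\sigma+\hf,t),&T_8&=T(0,0,-\hf,-\hf\,|\,\sigma-\hf,t).
\end{alignat*}

\begin{Proposition}\label{bil}
For any choice of types and masses,
\begin{align}
T_1T_2&=T_5T_6+\beta_1\beta_2t^{1/2}\,\ul{T_7}\,\ol{T_8},\label{B1}\\
T_1T_2&=\ul{T_5}\,\ol{T_6}+\alpha_1\alpha_2t^{1/2}\,T_7T_8,\label{B2}\\
T_3T_4&=\ul{T_7}\,\ol{T_8}+\alpha_3\alpha_4t^{1/2}\,T_5T_6,\label{B3}\\
T_3T_4&=T_7T_8+\beta_3\beta_4t^{1/2}\,\ul{T_5}\,\ol{T_6},\label{B4}\\
\ul{T_1}T_2&=\ul{T_5}T_6+\alpha_1\beta_2q^{-1/4}t^{1/2}\,\ul{T_7}T_8,\label{B5}\\
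T_1\ul{T_2}&=\ul{T_5}T_6+\beta_1\alpha_2q^{-1/4}t^{1/2}\,\ul{T_7}T_8,\label{B6}\\
\ul{T_3}T_4&=\ul{T_7}T_8+\alpha_3\beta_4q^{-1/4}t^{1/2}\,\ul{T_5}T_6,\label{B7}\\
T_3\ul{T_4}&=\ul{T_7}T_8+\beta_3\alpha_4q^{-1/4}t^{1/2}\,\ul{T_5}T_6.\label{B8}
\end{align}
\end{Proposition}

\begin{proof}
Each coefficient is continuous in the masses, so we may take them generic. Write
$T^{(c)}(t)=T(q^ct)$, $\gamma_{k0}=\alpha_k$ and $\gamma_{k1}=\beta_k$. We omit
the common factor $(q;q,q)_\infty^4$. Fix $i,j\in\{0,1\}$.

First apply Theorem \ref{main} with $X=q^u$, with $\sigma+\hf$ in place of
$\sigma$, and with
\[
F=F_{(0,0,-\frac12,-\frac12)},\quad\varphi_1=\partial g_3,\quad
\varphi_2=q^{(1-i)u^2/2},\quad\psi_1=q^{-u^2/2}\partial g_4,\quad\psi_2=q^{-ju^2/2}.
\]
Then
\[
A_1=\frac{\alpha_3-\beta_3X}{1-q},\quad A_2=X^{1-i},\quad
B_1=\frac{\alpha_4X^{-1}-\beta_4}{1-q},\quad B_2=X^{-j},\quad
\kappa=-\frac{\gamma_{3i}\gamma_{4j}}{(1-q)^2}.
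\]
Multiplication by $\partial g_k$ changes $d_k$ from $-\hf$ to $\hf$, and
multiplication by $q^{cu^2/2}$ changes $t$ to $q^ct$. By (R1)--(R3), equation
\eqref{univ} becomes
\[
\det\begin{pmatrix}T_7^{(-1)}&T_3^{(-j)}\\s^{-1}T_4^{(-i)}&s^{-1}T_8^{(1-i-j)}\end{pmatrix}
=\kappa\cdot s^{-1}\tilde t^{\,1/4}T_6\cdot(q^{-i-j}\tilde t\,)^{1/4}T_5^{(-i-j)}.
\]
The choices $(i,j)=(0,0)$, $(0,1)$, $(1,0)$ give \eqref{B3}, \eqref{B7},
\eqref{B8}. The choice $(1,1)$ gives \eqref{B4} after $t\mapsto qt$.

Next apply the theorem with $X=q^{-u}$, with $\sigma$ itself, and with
\[
F=F_{(\frac12,\frac12,0,0)},\quad\varphi_1=\frac1{(\partial g_1)(-u)},\quad
\varphi_2=q^{(i-1)u^2/2},\quad\psi_1=\frac{q^{u^2/2}}{(\partial g_2)(-u)},\quad\psi_2=q^{ju^2/2}.
\]
The formulas for $A_\nu$, $B_\nu$ and $\kappa$ are as before, with
$(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ in place of $(\alpha_3,\beta_3)$ and
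$(\alpha_4,\beta_4)$. Now \eqref{univ} becomes
\[
\det\begin{pmatrix}T_6^{(1)}&T_2^{(j)}\\T_1^{(i)}&T_5^{(i+j-1)}\end{pmatrix}
=\kappa\cdot\tilde t^{\,1/4}T_7\cdot(q^{i+j}\tilde t\,)^{1/4}T_8^{(i+j)}.
\]
The choice $(0,0)$ gives \eqref{B2}. The choices $(1,1)$, $(0,1)$, $(1,0)$ give
\eqref{B1}, \eqref{B5}, \eqref{B6} after $t\mapsto t/q$.
\end{proof}

Solving the linear systems \eqref{B1}, \eqref{B3} and \eqref{B2}, \eqref{B4}, we
obtain
\begin{align}
T_1T_2-\beta_1\beta_2t^{1/2}T_3T_4&=(1-\beta_1\beta_2\alpha_3\alpha_4t)\,T_5T_6,\label{C1}\\
T_1T_2-\alpha_1\alpha_2t^{1/2}T_3T_4&=(1-\alpha_1\alpha_2\beta_3\beta_4t)\,\ul{T_5}\,\ol{T_6},\label{C2}\\
T_3T_4-\alpha_3\alpha_4t^{1/2}T_1T_2&=(1-\beta_1\beta_2\alpha_3\alpha_4t)\,\ul{T_7}\,\ol{T_8},\label{C3}\\
T_3T_4-\beta_3\beta_4t^{1/2}T_1T_2&=(1-\alpha_1\alpha_2\beta_3\beta_4t)\,T_7T_8.\label{C4}
\end{align}

By Proposition \ref{conv} the $T_i$ converge for small $t$, so their quotients
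are meromorphic functions of $s$ and $\log t$. Whenever we form quotients, we
assume that the denominators $T_1,T_2,T_5,T_6$ are not identically zero. This is
automatic for generic masses.

\begin{Proposition}\label{nonlin}
The functions
\[
Y=t^{1/2}\frac{T_3T_4}{T_1T_2},\qquad W=q^{-1/4}t^{1/2}\frac{\ul{T_7}T_8}{\ul{T_5}T_6}
\]
satisfy
\begin{equation}\label{YW}
Y\ol Y=\frac{(\ol W+\alpha_3\beta_4q^{1/2}t)(\ol W+\beta_3\alpha_4q^{1/2}t)}
{(1+\alpha_1\beta_2\ol W)(1+\beta_1\alpha_2\ol W)},\qquad
W\ol W=\frac{(Y-\alpha_3\alpha_4t)(Y-\beta_3\beta_4t)}{(1-\alpha_1\alpha_2Y)(1-\beta_1\beta_2Y)}.
\end{equation}
\end{Proposition}

\begin{proof}
For the first equation, divide the product of \eqref{B7} and \eqref{B8} by the
product of \eqref{B5} and \eqref{B6}, and replace $t$ by $qt$. For the second,
divide the product of \eqref{C3} and \eqref{C4} by the product of \eqref{C1} and
\eqref{C2}.
\end{proof}

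Take four masses
$(m_1,\dots,m_4)=(\theta_\infty-\theta_1,\,-\theta_\infty-\theta_1,\,\theta_0-\theta_t,\,-\theta_0-\theta_t)$
and put $\Delta=\theta_t^2+\theta_0^2$. The eight tau functions $\tau_i$ of
\qP{VI}, normalized as in \cite[Section 2]{MN}, are given by
\begin{equation}\label{dict}
T_i=t^\Delta\tau_i\ \ (i=1,2,5,6),\qquad
T_{3,4}=t^{\Delta\pm\theta_0+1/4}\tau_{3,4},\qquad
T_{7,8}=t^{\Delta\mp\theta_t+1/4}\tau_{7,8}.
\end{equation}
The next theorem is the conjecture of \cite{JNS}, restated as Conjecture 2.2 in
\cite{MN}.

\begin{Theorem}\label{tVI}
These tau functions satisfy
\begin{align*}
\tau_1\tau_2-q^{-2\theta_1}t\,\tau_3\tau_4&=(1-q^{-2\theta_1}t)\tau_5\tau_6,&
\ul{\tau_1}\tau_2&=\ul{\tau_5}\tau_6+q^{\theta_t-\theta_1-\theta_\infty-1/2}t\,\ul{\tau_7}\tau_8,\\
\tau_1\tau_2-t\,\tau_3\tau_4&=(1-q^{-2\theta_t}t)\ul{\tau_5}\,\ol{\tau_6},&
\tau_1\ul{\tau_2}&=\ul{\tau_5}\tau_6+q^{\theta_t-\theta_1+\theta_\infty-1/2}t\,\ul{\tau_7}\tau_8,\\
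\tau_3\tau_4-\tau_1\tau_2&=(1-q^{-2\theta_1}t)q^{2\theta_t}\ul{\tau_7}\,\ol{\tau_8},&
q^{\theta_t}\ul{\tau_3}\tau_4&=\ul{\tau_5}\tau_6+q^{2\theta_t+\theta_0}\ul{\tau_7}\tau_8,\\
q^{2\theta_t}\tau_3\tau_4-\tau_1\tau_2&=(1-q^{-2\theta_t}t)q^{2\theta_t}\tau_7\tau_8,&
q^{\theta_t}\tau_3\ul{\tau_4}&=\ul{\tau_5}\tau_6+q^{2\theta_t-\theta_0}\ul{\tau_7}\tau_8.
\end{align*}
A solution of \eqref{PVI} is
\[
y=q^{-2\theta_1-1}t\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad
z=-q^{\theta_t-\theta_1-1}t\frac{\ul{\tau_7}\tau_8}{\ul{\tau_5}\tau_6},
\]
with $a_1=a_4=q^{-2\theta_1-1}$, $a_2=q^{-2\theta_t-2\theta_1-1}$, $a_3=q^{-1}$,
$b_{1,2}=q^{\mp\theta_0-\theta_t-\theta_1}$ and $b_{3,4}=q^{\pm\theta_\infty-1/2}$.
\end{Theorem}

\begin{proof}
Under \eqref{dict}, the left column is \eqref{C1}--\eqref{C4} and the right
column is \eqref{B5}--\eqref{B8}. We have $y=q^{-2\theta_1-1}Y$ and
$z=-q^{-\theta_1-1/2}W$, and in these variables \eqref{YW} is \eqref{PVI}.
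\end{proof}

\section{From \qP{VI} to \qP{V}}\label{s4}

To descend one step we give $g_2$ type $\mathrm D$. By (S), this implies
\begin{equation}\label{red1}
T_5=\ol{T_1},\qquad T_6=\ul{T_2}.
\end{equation}
In Sections \ref{s4}--\ref{s6}, $g_1$ has mass $-\theta_*$, and we put
$\rho=q^{-(\theta_*+1)/2}$. The substitution
\begin{equation}\label{yz}
y=\rho^2Y,\qquad z=-\rho W
\end{equation}
then turns \eqref{YW} into \eqref{PV}, with
\begin{equation}\label{par}
\begin{gathered}
a_1=\rho^2\alpha_3\alpha_4,\qquad a_2=\rho^2\beta_3\beta_4,\qquad a_3=q^{-1},\qquad
a_4=q^{-3\theta_*/2-1/2},\\
\{b_1,b_2\}=\{q^{-\theta_*/2}\alpha_3\beta_4,\ q^{-\theta_*/2}\beta_3\alpha_4\},\qquad
b_3=q^{-\theta_*/2-1/2}.
\end{gathered}
\end{equation}

For \qP{V}, keep $m_3=\theta_0-\theta_t$ and $m_4=-\theta_0-\theta_t$. The tau
function of \cite[Section 3]{MN} is
$\tau^{\mathrm V}(\theta_*,\theta_t,\theta_0\,|\,\sigma,t)=t^{-\Delta}T(0\,|\,\sigma,t)$.
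Its six shifts are
\begin{gather*}
\tau_{1,2}=\tau^{\mathrm V}(\theta_*\mp\hf,\theta_t,\theta_0\,|\,\sigma,q^{\mp1/2}t),\qquad
\tau_{3,4}=\tau^{\mathrm V}(\theta_*,\theta_t,\theta_0\pm\hf\,|\,\sigma\pm\hf,t),\\
\tau_{5,6}=\tau^{\mathrm V}(\theta_*,\theta_t\mp\hf,\theta_0\,|\,\sigma\pm\hf,t).
\end{gather*}

\begin{Theorem}\label{tV}
A solution of \qP{V} is
\[
y=q^{-\theta_*-1}(q-1)^{1/2}t\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad
z=-\frac{\ul{\tau_1}\tau_2-\tau_1\ul{\tau_2}}{q^{\theta_*/2+1/2}\tau_1\ul{\tau_2}}
=-q^{\theta_t-\theta_*/2-1}(q-1)^{1/2}t\frac{\ul{\tau_5}\tau_6}{\tau_1\ul{\tau_2}},
\]
with $a_1=q^{-\theta_*-1}$, $a_2=q^{-2\theta_t-\theta_*-1}$,
$b_{1,2}=q^{\mp\theta_0-\theta_t-\theta_*/2}$, and $a_3,a_4,b_3$ as in
\eqref{par}. Moreover, as conjectured in \cite[Conjecture 3.3]{MN},
\begin{gather*}
\tau_1\tau_2-q^{-\theta_*}(q-1)^{1/2}t\,\tau_3\tau_4=(1-q^{-\theta_*}t)\ol{\tau_1}\,\ul{\tau_2},\\
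\tau_3\tau_4-(q-1)^{-1/2}\tau_1\tau_2=(1-q^{-\theta_*}t)q^{2\theta_t}\ul{\tau_5}\,\ol{\tau_6},\\
q^{2\theta_t}\tau_3\tau_4-(q-1)^{-1/2}\tau_1\tau_2=q^{2\theta_t}\tau_5\tau_6,\\
\ul{\tau_1}\tau_2=\tau_1\ul{\tau_2}+q^{\theta_t-1/2}(q-1)^{1/2}t\,\ul{\tau_5}\tau_6,\\
q^{\theta_t}\ul{\tau_3}\tau_4=(q-1)^{-1/2}\tau_1\ul{\tau_2}+q^{2\theta_t+\theta_0}\ul{\tau_5}\tau_6,\\
q^{\theta_t}\tau_3\ul{\tau_4}=(q-1)^{-1/2}\tau_1\ul{\tau_2}+q^{2\theta_t-\theta_0}\ul{\tau_5}\tau_6.
\end{gather*}
\end{Theorem}

\begin{proof}
By (S),
\[
T_{1,2}=(q-1)^{-1/4}(q^{\mp1/2}t)^\Delta\tau_{1,2},\qquad
T_{3,4}=t^{\Delta\pm\theta_0+1/4}\tau_{3,4},\qquad
T_{7,8}=t^{\Delta\mp\theta_t+1/4}\tau_{5,6}.
\]
Together with \eqref{red1}, this turns \eqref{C1}, \eqref{C3}, \eqref{C4},
\eqref{B5}, \eqref{B7}, \eqref{B8} into the six bilinear equations. The fourth of
them shows that the two expressions for $z$ agree. The pair $(y,z)$ is \eqref{yz}.
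\end{proof}

\section{From \qP{V} to \qP{III_1}}\label{s5}

Next we give $g_4$ type $\mathrm D$ as well. In addition to \eqref{red1}, we then
have
\begin{equation}\label{red2}
T_7=\ol{T_3},\qquad T_8=\ul{T_4},\qquad
W=q^{-1/4}t^{1/2}\frac{T_3\ul{T_4}}{T_1\ul{T_2}}.
\end{equation}
With $m_3=-\theta_\star$, the series \eqref{CZ} is the function
$\tau^{\mathrm{III_1}}(\theta_*,\theta_\star\,|\,\sigma,t)$ of
\cite[Section 4]{MN}. Put
\[
\tau_{1,2}=\tau^{\mathrm{III_1}}(\theta_*\mp\hf,\theta_\star\,|\,\sigma,q^{\mp1/2}t),\qquad
\tau_{3,4}=\tau^{\mathrm{III_1}}(\theta_*,\theta_\star\mp\hf\,|\,\sigma\pm\hf,q^{\mp1/2}t).
\]

\begin{Theorem}\label{tIII1}
A solution of \qP{III_1} is
\[
y=q^{-\theta_*-1}t^{1/2}\frac{\tau_3\tau_4}{\tau_1\tau_2},\qquad
z=-q^{-\theta_*/2-3/4}t^{1/2}\frac{\tau_3\ul{\tau_4}}{\tau_1\ul{\tau_2}},
\]
with $a_2=q^{-\theta_\star-\theta_*-1}$, $b_2=q^{-\theta_*/2}$, and $a_3,a_4,b_3$
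as in \eqref{par}. Moreover,
\begin{align*}
\tau_1\tau_2&=\ol{\tau_1}\,\ul{\tau_2}+q^{-\theta_*}t^{1/2}\tau_3\tau_4,&
\tau_3\tau_4&=\ol{\tau_3}\,\ul{\tau_4}+q^{-\theta_\star}t^{1/2}\tau_1\tau_2,\\
\ul{\tau_1}\tau_2&=\tau_1\ul{\tau_2}+q^{-1/4}t^{1/2}\tau_3\ul{\tau_4},&
\ul{\tau_3}\tau_4&=\tau_3\ul{\tau_4}+q^{-1/4}t^{1/2}\tau_1\ul{\tau_2}.
\end{align*}
\end{Theorem}

\begin{proof}
By (S), $T_i=(q-1)^{-1/4}\tau_i$ for $i=1,\dots,4$. The bilinear equations are
\eqref{B1}, \eqref{B4}, \eqref{B5}, \eqref{B7}. The rest is \eqref{yz} and
\eqref{par} with $\alpha_4=0$.
\end{proof}

\section{From \qP{III_1} to \qP{III_2}}\label{s6}

Now $g_2$, $g_3$ and $g_4$ all have type $\mathrm D$. The series \eqref{CZ} is the
function $\tau^{\mathrm{III_2}}(\theta_*\,|\,\sigma,t)$ of \cite[Section 5]{MN}.
Put
\begin{gather*}
\tau_1=\tau^{\mathrm{III_2}}(\theta_*-\hf\,|\,\sigma,q^{-1/2}t),\qquad
\tau_2=\tau^{\mathrm{III_2}}(\theta_*+\hf\,|\,\sigma+1,q^{1/2}t),\\
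\tau_3=\tau^{\mathrm{III_2}}(\theta_*\,|\,\sigma+\hf,t).
\end{gather*}

\begin{Theorem}\label{tIII2}
A solution of \qP{III_2} is
\[
y=q^{-\theta_*-1}(q-1)^{-1/2}t^{1/2}\frac{\tau_3^2}{\tau_1\tau_2},\qquad
z=-q^{-\theta_*/2-3/4}(q-1)^{-1/2}t^{1/2}\frac{\tau_3\ul{\tau_3}}{\tau_1\ul{\tau_2}},
\]
with $a_2=q^{-\theta_*-1}$ and $a_3,a_4,b_3$ as in \eqref{par}. Moreover,
\begin{gather*}
\tau_1\tau_2=\ol{\tau_1}\,\ul{\tau_2}+q^{-\theta_*}(q-1)^{-1/2}t^{1/2}\tau_3^2,\qquad
\tau_3^2=\ol{\tau_3}\,\ul{\tau_3}+(q-1)^{1/2}t^{1/2}\tau_1\tau_2,\\
\ul{\tau_1}\tau_2=\tau_1\ul{\tau_2}+q^{-1/4}(q-1)^{-1/2}t^{1/2}\tau_3\ul{\tau_3}.
\end{gather*}
\end{Theorem}

\begin{proof}
By (S) and (R2), $(T_1,T_2)=(q-1)^{-1/4}(\tau_1,s\tau_2)$ and
$(T_3,T_4)=(q-1)^{-1/2}(\tau_3,s\tau_3)$. The bilinear equations are \eqref{B1},
\eqref{B4}, \eqref{B5}. The rest is \eqref{yz} and \eqref{par} with
$\alpha_3=\alpha_4=0$.
\end{proof}

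\begin{Remark}\label{rem1}
In \cite[Theorems 4.3 and 5.2]{MN}, $z$ is printed with the opposite sign and with
denominator $\ul{\tau_1}\tau_2$. By \eqref{B5}, that expression is $\rho W/(1+W)$,
whereas the $z$ of \qP{V} from which it is derived is $-\rho W$. The printed
expression does not give a solution. Indeed, the second equation of \eqref{PV}
would force $(1+W)(1+\ol W)=1$. But for $0<\sigma<\hf$ and generic masses,
$W\sim ct^{1-2\sigma}$ with $c\ne0$ as $t\to+0$.
\end{Remark}

\section{From \qP{III_2} to \qP{III_3}}\label{s7}

There are two ways to remove the last mass. In both,
\[
C[\sigma]=\frac{(q-1)^{-4\sigma^2}}{G_q(1+2\sigma)G_q(1-2\sigma)},
\]
and \eqref{red1} and \eqref{red2} remain valid. We write $\tau(s,\sigma,t)$ for
the series \eqref{CZ}.

First give $g_1$ type $\mathrm D$, so that $P(X)=1$. Put
$\tau_1=\tau(s,\sigma,t)$ and $\tau_2=\tau(s,\sigma+\hf,t)$.

\begin{Theorem}\label{tIII3a}
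A solution of \eqref{P3a} with $a_2=a_3=q^{-1}$ is
\[
y=q^{-1}t^{1/2}\frac{s\tau_2^2}{\tau_1^2},\qquad
z=q^{-3/4}t^{1/2}\frac{s\tau_2\ul{\tau_2}}{\tau_1\ul{\tau_1}}.
\]
Moreover,
\[
\tau_1^2=\ol{\tau_1}\,\ul{\tau_1}+st^{1/2}\tau_2^2,\qquad
\tau_2^2=\ol{\tau_2}\,\ul{\tau_2}+s^{-1}t^{1/2}\tau_1^2.
\]
\end{Theorem}

\begin{proof}
Here $(T_1,\dots,T_4)=(q-1)^{-1/2}(\tau_1,\tau_1,\tau_2,s\tau_2)$, and the
bilinear equations are \eqref{B1} and \eqref{B4}. The system \eqref{YW} reads
$Y\ol Y=\ol W^{\,2}$, $W\ol W=Y(Y-t)/(1-Y)$. Substitute $y=q^{-1}Y$ and
$z=q^{-1/2}W$.
\end{proof}

Second, give $g_1$ type $\mathrm D'$, so that $P(X)=X$. This time put
$\tau_1=\tau(s,\sigma,q^{-1/2}t)$ and $\tau_2=\tau(s,\sigma+\hf,t)$.

\begin{Theorem}\label{tIII3b}
A solution of \eqref{P3b} with $a_2=q^{-1}$, $a_3=q^{-3/2}$, $b_3=q^{-1/2}$ is
\[
y=q^{-1}t^{1/2}\frac{s\tau_2^2}{\tau_1\ol{\tau_1}},\qquad
z=q^{-3/4}t^{1/2}\frac{s\tau_2\ul{\tau_2}}{\tau_1^2}.
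\]
Moreover,
\[
\tau_2^2=\ol{\tau_2}\,\ul{\tau_2}+s^{-1}t^{1/2}\tau_1\ol{\tau_1},\qquad
\tau_1^2=\ol{\tau_1}\,\ul{\tau_1}+sq^{-1/4}t^{1/2}\tau_2\ul{\tau_2}.
\]
\end{Theorem}

\begin{proof}
Here $(T_1,\dots,T_4)=(q-1)^{-1/2}(\tau_1,\ol{\tau_1},\tau_2,s\tau_2)$, and the
bilinear equations are \eqref{B4} and \eqref{B5}. The system \eqref{YW} reads
$Y\ol Y=\ol W^{\,2}/(1-\ol W)$, $W\ol W=Y(Y-t)$. Substitute $y=q^{-1}Y$ and
$z=q^{-1/2}W$.
\end{proof}

\begin{Remark}\label{rem2}
The bilinear and nonlinear equations in these two theorems are those of
\cite[Theorems 6.2 and 6.6]{MN}. In Theorem 6.2 there, $y$ lacks the factor
$q^{-1}$, and without it $y\ol y=q\ol z^{\,2}$ identically.

For Theorem 6.6, the series is printed with a sign $(-1)^{n^2}$ in the $n$th term
and with $P(X)=-X$. In our notation it is
$e^{-\pi i\sigma^2}\tau(e^{-2\pi i\sigma}s,\sigma,e^{\pi i}t)$, the same function
in other variables. However, this rescaling of $s$ differs by a sign between
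$\tau_1$ and $\tau_2$. With the printed signs, the second bilinear equation fails
in the lowest term of the coefficient of $s^{-1}$: the contribution of $\tau_1$
changes sign, and that of $\tau_2$ does not. We have therefore moved the sign into
$Z$. We have also corrected the signs of $y$ and $z$, and the denominator of $z$,
which is printed as $\ul{\tau_1}\,\ol{\tau_1}$.
\end{Remark}

\section{Convergence}\label{s8}

The bilinear equations were proved as identities of formal series. The following
estimate makes them identities of holomorphic functions. It writes each term by
means of Cauchy determinants, as in the differential case \cite{GL}.

\begin{Proposition}\label{conv}
For any types and masses there is $t_0>0$ such that the series \eqref{CZ}, summed
over $n$, $\lambda_+$ and $\lambda_-$, converges absolutely and locally uniformly
for $0<|t|<t_0$ and $s\in\mathbb C^\times$. By \textup{(S)}, the same is true of
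$T_1,\dots,T_8$.
\end{Proposition}

\begin{proof}
Put $E=n^2+|\lambda_+|+|\lambda_-|$. The term indexed by
$(n,\lambda_+,\lambda_-)$ is $t^{\sigma^2}(st^{2\sigma})^nt^E$ times its value at
$s=t=1$. It suffices to bound this value by $R^{E+1}$ for some constant $R$,
because $\sum|st^{2\sigma}|^n|Rt|^E$ converges when $|Rt|<1$. So let $s=t=1$ and
$F=F_0$, and suppose first that the masses are generic.

Consider the set $\{\ve(\sigma+n)+\lambda_{\ve,i}-i+\hf\mid\ve=\pm,\ i\ge1\}$.
With $j$ running over the positive half-odd-integers, call a point $p=\pm\sigma+j$
in this set a particle, and a point $h=\pm\sigma-j$ outside it a hole. There are
equally many particles and holes, say $r$ of each, and their values of $j$ add up
to $E$. Each $j$ occurs at most four times, so $E\ge r^2/2$.

In \eqref{LK} we have $\cL=K_0+\sum_p\xi^p-\sum_h\xi^h$. The numerator \eqref{num}
equals $F(\sigma)F(-\sigma)\prod_p\partial F(p)/\prod_h\partial F(h)$. Put
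$w(x)=\langle\xi^xK_0^*+\xi^{-x}K_0\rangle\,\partial F(x)$. Up to a fixed
constant, the term is
\[
\frac{\prod_{p\ne p'}(1-q^{p-p'})\prod_{h\ne h'}(1-q^{h-h'})}
{\prod_{p,h}(1-q^{p-h})(1-q^{h-p})}\cdot\frac{\prod_pw(p)}{\prod_hw(h)}.
\]
By Cauchy's determinant formula, the first fraction is
$\det\bigl(1/(1-q^{p-h})\bigr)\det\bigl(1/(1-q^{h-p})\bigr)$. The entries are
bounded by a constant $R_1\ge1$, since $p-h$ is a nonzero integer or lies in
$\pm2\sigma+\Z$. So this fraction has modulus at most
$(r!R_1^r)^2\le(2R_1)^{2r^2}\le(2R_1)^{4E}$.

Since $(\xi^{1/2}-\xi^{-1/2})L_\varnothing=1$, for $u\in\pm\sigma+\Z$ we have
\[
\frac{w(u+\hf)}{w(u-\hf)}=P(q^u)\,\bigl\langle-(\xi^u+\xi^{-u})(\xi^\sigma+\xi^{-\sigma})\bigr\rangle .
\]
For large $|u|$ this equals $P(q^u)/\prod_{\ve,\ve'}(1-q^{\ve u+\ve'\sigma})$. It
is bounded, because $P(X)$ involves only the powers $X^{-2},\dots,X^2$. Hence
$|w(\pm\sigma+j)|$ and $|w(\pm\sigma-j)|^{-1}$ are at most $R_2^{\,j}$ for some
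$R_2$. The second fraction is then at most $R_2^E$ in modulus, which proves the
bound.

The constants are locally uniform in generic masses. The excluded values of each
mass form a discrete set, and every term is entire in the masses. The maximum
principle, applied on a product of small circles, extends the bound to all masses.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGM} Bershtein M., Gavrylenko P., Marshakov A., Cluster Toda chains and
Nekrasov functions, arXiv:1804.10145.
\bibitem{BS} Bershtein M., Shchechkin A., $q$-deformed Painlev\'e $\tau$ function
and $q$-deformed conformal blocks, arXiv:1608.02566.
\bibitem{BS1} Bershtein M., Shchechkin A., Painlev\'e equations from
Nakajima--Yoshioka blowup relations, arXiv:1811.04050.
\bibitem{DR} Desiraju H., Roffelsen P., A tau function for $q$-Painlev\'e VI as a
Fredholm determinant, arXiv:2608.03345.
\bibitem{E} Eynard B., All order asymptotic expansion of large partitions,
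\textit{J. Stat. Mech.} (2008), P07023.
\bibitem{GIL} Gamayun O., Iorgov N., Lisovyy O., Conformal field theory of
Painlev\'e VI, \textit{J. High Energy Phys.} (2012), no.~10, 038.
\bibitem{GIL1} Gamayun O., Iorgov N., Lisovyy O., How instanton combinatorics
solves Painlev\'e VI, V and III's, \textit{J. Phys. A} \textbf{46} (2013), 335203.
\bibitem{G} Gavrylenko P., Riemann--Hilbert problems, Fredholm determinants,
explicit combinatorial expansions, and connection formulas for the general
$q$-Painlev\'e $\mathrm{III}_3$ tau functions, arXiv:2501.01419.
\bibitem{GL} Gavrylenko P., Lisovyy O., Fredholm determinant and Nekrasov sum
representations of isomonodromic tau functions, arXiv:1608.00958.
\bibitem{JNS} Jimbo M., Nagoya H., Sakai H., CFT approach to the $q$-Painlev\'e VI
equation, \textit{J. Integrable Syst.} \textbf{2} (2017), xyx009, arXiv:1706.01940.
\bibitem{KW} Kim M., Wang X., Bootstrapping bilinear relations of discrete
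Painlev\'e systems from 5d gauge theories, arXiv:2608.15756.
\bibitem{KS} Klemm A., Su{\l}kowski P., Seiberg--Witten theory and matrix models,
arXiv:0810.4944.
\bibitem{MN} Matsuhira Y., Nagoya H., Combinatorial expressions for the tau
functions of $q$-Painlev\'e V and III equations, \textit{SIGMA} \textbf{15}
(2019), 074, arXiv:1811.03285.
\bibitem{MM} Mironov A., Morozov A., On determinant representation and
integrability of Nekrasov functions, arXiv:1707.02443.
\bibitem{MMZ} Mironov A., Morozov A., Zakirova Z., Discrete Painlev\'e equation,
Miwa variables and string equation in 5d matrix models, arXiv:1908.01278.
\bibitem{NY} Nakajima H., Yoshioka K., Instanton counting on blowup. I,
\textit{Invent. Math.} \textbf{162} (2005), 313--355.
\bibitem{NO} Nekrasov N., Okounkov A., Seiberg--Witten theory and random
partitions, arXiv:hep-th/0306238.
\bibitem{S0} Sakai H., Casorati determinant solutions for the $q$-difference sixth
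Painlev\'e equation, \textit{Nonlinearity} \textbf{11} (1998), 823--833.
\bibitem{S} Sakai H., Rational surfaces associated with affine root systems and
geometry of the Painlev\'e equations, \textit{Comm. Math. Phys.} \textbf{220}
(2001), 165--229.
\bibitem{St} Stoyan A., Blowup relations and $q$-Painlev\'e VI, arXiv:2509.10938.
\end{thebibliography}

\end{document}
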